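# On the Rates and Error Exponents Achievable by Group Codes for Phase-Shift Keying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communication over the Gaussian channel with $m$-ary phase-shift keying is studied when the codebook must be a subgroup of $\mathbb Z_m^n$. For every integer $m\ge2$, every signal-to-noise ratio, and every rate, a code with a uniformly random generator matrix is shown to attain, with high probability, the Gilbert–Varshamov distance, the random coding exponent, and the expurgated exponent. Group codes therefore achieve the capacity of this channel, and its reliability function above the critical rate. This settles Loeliger's conjecture for phase-shift keying in a strong form. The capacity statement was previously established for prime powers $m$, and the distance and expurgated bounds for $m=8$. A separate entropy inequality extends the capacity statement to all channels whose likelihoods are unimodal on the cycle.

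## I. Introduction

Consider a sender that uses $m$-ary phase-shift keying ($m$-PSK) over an additive white Gaussian noise channel. The signal set is a copy of the cyclic group $\mathbb Z_m$, so it is natural to use a subgroup of $\mathbb Z_m^n$ as the codebook. Such *group codes* go back to Slepian [1] and were developed by Forney [2] and Loeliger [3]. They are described by a generator matrix, and all their codewords have the same distance profile and the same probability of error.

When $m$ is prime, this structure costs nothing. Linear codes achieve the capacity of symmetric channels [4], [5], and a typical linear code even attains the expurgated exponent (see [6] for the binary case). When $m$ is composite, every divisor $d$ of $m$ gives rise to a large subcode that uses only $d$ of the $m$ signal points. Each of these subcodes must be good for its own smaller constellation.

Loeliger [3] conjectured that group codes nevertheless achieve capacity on signal sets matched to the group. Como and Fagnani [7] determined the capacity of Abelian group codes over symmetric channels. They confirmed the conjecture for $m$-PSK when $m$ is a prime power, and they refuted it for a three-dimensional constellation. Hitron and Erez [8] proved the corresponding positive result for modulo-additive channels with unimodal noise, again for prime powers. Sahebi and Pradhan [9] and Pang, Pradhan, and Mahdavifar [10] treated channels without symmetry. These general characterizations contain one constraint for each subcode, and leave it to be decided whether the constraints are active for a given channel.

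Less is known beyond capacity. The error probability *averaged* over the group code ensemble misses the random coding exponent at low rates [7]. On the other hand, Como [11] proved that a *typical* code over $\mathbb Z_8$ attains the Gilbert–Varshamov bound and the expurgated exponent for 8-PSK. To our knowledge, two questions have remained open. Do codes over $\mathbb Z_m$ achieve the capacity of $m$-PSK for every $m$? Do they also match the classical distance and error bounds for unstructured codes?

In this paper, we answer both questions in the affirmative (Theorem 1). We follow [7], [11] in sorting the error events by subgroup, and we use Gallager's bounding methods [12] on each class. The new ingredient is an inequality (Proposition 1) that compares an exponential sum over a rotated $d$-gon with the corresponding sum over the $m$-gon that contains it. Its exponent, $\log m/\log d$, is exactly the ratio between the rate of the code and that of the subcode. A single application of the inequality thus turns the bound for any subcode into the classical bound for the whole code.

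Proposition 1 depends on the geometry of the circle. For capacity alone, we show that unimodality of the likelihoods suffices (Theorem 2). This removes the prime power assumption from [8] as well.

Section II defines the code ensemble and the benchmarks, and Section III states the main result. Section IV derives it from Proposition 1, which is proved in Section V. Section VI treats unimodal channels, and Section VII closes with some remarks.

Throughout, logarithms are natural unless a base is shown, and $\omega=e^{2\pi\mathrm i/m}$. For a divisor $d$ of $m$, we write $H_d=(m/d)\mathbb Z_m$ for the subgroup of order $d$, and $\langle f\rangle_d$ for the average of a function $f$ over $H_d$.

## II. Formal Statement of the Problem

The $m$-PSK channel with signal-to-noise ratio $\gamma>0$ has input $x\in\mathbb Z_m$, output $y\in\mathbb C$, and transition density
$$
W(y|x)=\frac1\pi\exp\bigl(-|y-\sqrt\gamma\,\omega^x|^2\bigr).
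$$
Since $W(\omega y|x+1)=W(y|x)$, the uniform input achieves the capacity $C$. Let $\Delta(x)=|1-\omega^x|^2$ and $\Delta(x^n)=\sum_i\Delta(x_i)$. The Bhattacharyya coefficient of two inputs depends only on their difference:
$$
B(x):=\int\sqrt{W(y|x')W(y|x'+x)}\,dy=e^{-\gamma\Delta(x)/4}.
$$

Given $R\in(0,\log m)$, the $(n,R)$ *random group code* is generated as follows.

1. Let $\ell=\lceil nR/\log m\rceil$.
2. Draw an $\ell\times n$ matrix $G$ with independent entries, uniform over $\mathbb Z_m$.
3. Assign the codeword $uG$ to each message $u\in\mathbb Z_m^\ell$.

The minimum squared distance of the code is $\Delta_{\min}(G)=\min_{u\ne0}\Delta(uG)$. If it is positive, the codebook is a subgroup isomorphic to $\mathbb Z_m^\ell$, and its rate is at least $R$.

The receiver uses maximum likelihood decoding, and ties count as errors. By symmetry, every message has the same probability of error,
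$$
P_e(G)=\mathsf P\{W^n(Y^n|uG)\ge W^n(Y^n|0)\text{ for some }u\ne0 \mid G\},
$$
where $Y^n\sim W^n(\cdot|0)$.

We compare the code with the classical benchmarks for unstructured codes. The Gilbert–Varshamov distance is
$$
\delta_{\mathrm{GV}}(R)=\sup_{t>0}\frac{-\log\langle e^{-t\Delta}\rangle_m-R}{t},
$$
which is positive for $R<\log m$. For $\rho>0$, Gallager's functions [12] are
$$
E_0(\rho)=-\log\int\bigl\langle W(y|\cdot)^{1/(1+\rho)}\bigr\rangle_m^{1+\rho}dy,
\qquad
E_x(\rho)=-\rho\log\langle B^{1/\rho}\rangle_m .
$$
Let $F(\rho)=E_0(\rho)$ for $\rho\le1$ and $F(\rho)=E_x(\rho)$ for $\rho>1$. Then
$$
E(R):=\sup_{\rho>0}\,[F(\rho)-\rho R]
$$
is the larger of the random coding exponent and the expurgated exponent.

## III. Main Result

**Theorem 1.** *Let $m\ge2$, $\gamma>0$, $0<R<\log m$, and $\epsilon>0$. With probability tending to one as $n\to\infty$, the $(n,R)$ random group code satisfies*
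$$
\Delta_{\min}(G)\ge n(\delta_{\mathrm{GV}}(R)-\epsilon)\tag{1}
$$
*and*
$$
P_e(G)\le e^{-n(E(R)-\epsilon)}.\tag{2}
$$

Since $E(R)>0$ for $R<C$ [12], group codes achieve capacity. Between the critical rate and capacity, $E(R)$ coincides with the sphere packing bound [13]. At those rates, no code of any kind has a better exponent.

The theorem rests on the following inequality. For $j\ge2$, $s\ge0$, and real $\varphi$, define
$$
Z_j(s,\varphi)=\sum_{x=0}^{j-1}e^{s\cos(\varphi+2\pi x/j)},\qquad M_j(s,\varphi)=\frac1jZ_j(s,\varphi).
$$

**Proposition 1.** *Let $d\ge2$ divide $m$, and let $p=\log m/\log d$. For all $s\ge0$ and all $\varphi$,*
$$
M_d(s,\varphi)^p\le M_m(ps,\varphi).\tag{3}
$$

Since $d^p=m$, inequality (3) is equivalent to $Z_d(s,\varphi)^p\le Z_m(ps,\varphi)$. It is tight at both ends: equality holds at $s=0$, and for $\varphi=0$ the ratio of the two sides tends to one as $s\to\infty$.

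## IV. Minimum Distance and Probability of Error

For each divisor $d>1$ of $m$, let $\mathcal U_d$ be the set of messages of additive order $d$, and let $p=\log m/\log d$. These sets partition the nonzero messages, and $|\mathcal U_d|\le d^\ell$. The entries of any $u\in\mathcal U_d$ generate $H_d$, so $uG$ is uniform over $H_d^n$.

We use Proposition 1 in the form
$$
\langle f^{1/p}\rangle_d^{\,p}\le\langle f\rangle_m
\quad\text{whenever}\quad
f(x)=c\,e^{a\cos(\varphi+2\pi x/m)},\ \ c>0,\ a\ge0.\tag{4}
$$
All positive powers of $e^{-\Delta(\cdot)}$, $B(\cdot)$, and $W(y|\cdot)$ have this form.

We begin with (1). Let $\delta<\delta_{\mathrm{GV}}(R)$, and choose $t>0$ such that $R+t\delta+\log\langle e^{-t\Delta}\rangle_m<0$. Then
$$
\begin{aligned}
\mathsf P\{\Delta(uG)\le n\delta\text{ for some }u\in\mathcal U_d\}
&\overset{(a)}\le d^\ell e^{nt\delta/p}\langle e^{-t\Delta/p}\rangle_d^n\\
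&\overset{(b)}\le\bigl[m^\ell e^{nt\delta}\langle e^{-t\Delta}\rangle_m^n\bigr]^{1/p},
\end{aligned}
$$
where $(a)$ follows by the union and Chernoff bounds and $(b)$ follows by (4). The last expression tends to zero. Summing over $d$ establishes (1).

For (2), we need a comparison between Gallager's two functions, proved in Appendix A.

**Lemma 1.** *For $0<\rho\le1$, $E_x(\rho)\ge E_0(\rho)$.*

Fix $\rho>0$, and let $b=m^{\ell\rho}e^{-nF(\rho)}$. Let $P_d(G)$ be defined as $P_e(G)$ with $u$ restricted to $\mathcal U_d$, so that $P_e\le\sum_dP_d$. We claim that
$$
\mathsf E\bigl[P_d^{1/\mu}\bigr]\le b^{1/\mu},\qquad\mu:=\max\{1,p\rho\}.\tag{5}
$$

First suppose that $p\rho\le1$. Then $\rho\le1$ and $\mu=1$. With $\beta=1/(1+\rho)$,
$$
\begin{aligned}
\mathsf E[P_d]
&\le\int W^n(y^n|0)\,\mathsf E\Biggl[\Biggl(\sum_{u\in\mathcal U_d}\Bigl(\frac{W^n(y^n|uG)}{W^n(y^n|0)}\Bigr)^{\beta/p}\Biggr)^{p\rho}\Biggr]dy^n\\
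&\overset{(a)}\le d^{\ell p\rho}\Bigl(\int W(y|0)^\beta\bigl\langle W(y|\cdot)^{\beta/p}\bigr\rangle_d^{p\rho}\,dy\Bigr)^n\\
&\overset{(b)}\le m^{\ell\rho}\Bigl(\int W(y|0)^\beta\bigl\langle W(y|\cdot)^{\beta}\bigr\rangle_m^{\rho}\,dy\Bigr)^n\\
&\overset{(c)}=m^{\ell\rho}e^{-nE_0(\rho)},
\end{aligned}
$$
where $(a)$ follows by Jensen's inequality and $1-\beta\rho=\beta$, $(b)$ follows by (4), and $(c)$ follows by averaging the integrand over the rotations $y\mapsto\omega^xy$.

Next suppose that $\mu=p\rho>1$. The Bhattacharyya bound gives $P_d\le\sum_{u\in\mathcal U_d}\prod_iB((uG)_i)$. Hence
$$
\mathsf E\bigl[P_d^{1/\mu}\bigr]
\overset{(a)}\le d^\ell\langle B^{1/\mu}\rangle_d^n
\overset{(b)}\le\bigl[m^\ell\langle B^{1/\rho}\rangle_m^n\bigr]^{1/p}
=\bigl[m^{\ell\rho}e^{-nE_x(\rho)}\bigr]^{1/\mu}
\overset{(c)}\le b^{1/\mu},
$$
where $(a)$ follows since $z^{1/\mu}$ is subadditive, $(b)$ follows by (4), and $(c)$ follows by Lemma 1 if $\rho\le1$ and by definition otherwise. This proves (5).

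Let $K$ be the number of divisors $d>1$ of $m$, and let $\eta\in(0,1)$. By (5) and Markov's inequality, $P_d>(K/\eta)^\mu b$ with probability at most $\eta/K$. Since $p\le\log_2m$, with probability at least $1-\eta$,
$$
P_e(G)\le K(K/\eta)^{\max\{1,\rho\log_2m\}}\;m^{\ell\rho}e^{-nF(\rho)}.\tag{6}
$$
Taking $\eta=1/n$ and $\rho$ such that $F(\rho)-\rho R\ge E(R)-\epsilon/2$ establishes (2). This completes the proof of Theorem 1, given Proposition 1. ∎

**Remark 1.** Inequality (6) holds at every blocklength. For fixed $\rho$ and $\eta$, it is Gallager's bound up to a factor that depends on neither $n$ nor $\gamma$.

## V. The Subgroup Inequality

We now prove Proposition 1. The case $d=m$ is trivial, so let $k=m/d\ge2$. We first reduce the range of $\varphi$.

**Lemma 2.** *For fixed $j$ and $s$, $Z_j(s,\varphi)$ is a nondecreasing function of $\cos j\varphi$.*

*Proof.* The numbers $z_x=\cos(\varphi+2\pi x/j)$ are the roots of $T_j(z)=c$, where $T_j$ is the Chebyshev polynomial and $c=\cos j\varphi$. For $|c|<1$ they are distinct, and
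$$
\frac{\partial}{\partial c}\sum_xe^{sz_x}=\sum_x\frac{se^{sz_x}}{T_j'(z_x)}.
$$
The right side is $2^{1-j}$ times the divided difference of $se^{sz}$ at the $j$ roots. It is nonnegative since all derivatives of $se^{sz}$ are nonnegative. The endpoints $c=\pm1$ follow by continuity. ∎

Both sides of (3) are even in $\varphi$ and have period $2\pi/d$, so we may take $0\le\varphi\le\pi/d$. If $\varphi>\pi/m$, then by Lemma 2, replacing $\varphi$ by $\pi/m$ does not decrease the left side and does not increase the right side. We therefore assume that
$$
0\le\varphi\le\pi/m,\qquad\text{and set}\qquad\sigma=s\cos\varphi .
$$
Pairing $x$ with $-x$ gives
$$
Z_j(s,\varphi)=\sum_{x=0}^{j-1}e^{\sigma\cos(2\pi x/j)}\cosh\bigl(\sigma\tan\varphi\,\sin(2\pi x/j)\bigr).\tag{7}
$$

For large $s$, both sums in (3) are dominated by the points near the maximum of the cosine. For small $s$, both are close to integrals over the circle. The next two lemmas, proved in Appendices B and C, treat these regimes. Let
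$$
\alpha=\frac{\pi}{2d},\qquad s_d=\frac{\log4}{4\sin^2\alpha\,\cos\alpha}.
$$

**Lemma 3.** *Inequality (3) holds in each of the following cases:*

- *$d=2$ and $m=4$;*
- *$d=2$, $m\ge6$, and $\sigma\ge\frac12\log5$;*
- *$d\ge3$ and $s\ge s_d$.*

**Lemma 4.** *Inequality (3) holds in each of the following cases:*

- *$d=2$, $m\ge6$, and $\sigma^2\le0.65$;*
- *$d=3$ and $s^2\le2.6$;*
- *$d\ge4$ and $s\le0.161d^2$.*

It remains to check that the ranges overlap. We have $(\frac12\log5)^2<0.648$ and $s_3^2<2.57$. Moreover,
$$
\frac{s_d}{d^2}=\frac{\log4}{\pi^2(\sin\alpha/\alpha)^2\cos\alpha}
$$
is decreasing in $d$ and is less than $0.1602$ at $d=4$. The two lemmas thus cover all cases, which proves Proposition 1. ∎

## VI. Achievable Rates for Unimodal Channels

In this section, $W(y|x)$ is any transition density with input alphabet $\mathbb Z_m$. An *arc* is a set of cyclically consecutive elements of $\mathbb Z_m$, possibly empty.

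**Definition 1.** A function on $\mathbb Z_m$ is *unimodal* if each of its superlevel sets is an arc. The channel is *unimodal* if $W(y|\cdot)$ is unimodal for every $y$. It is *symmetric* if $W(Ty|x+1)=W(y|x)$ for some measure-preserving bijection $T$ of the output space.

Unimodal symmetric channels include $m$-PSK with fading known at the receiver, and modulo-additive channels with unimodal noise.

**Theorem 2.** *Let $W$ be unimodal, and let $X$ be uniform over $\mathbb Z_m$. Every rate $R<I(X;Y)$ is achievable, with vanishing average probability of error, by cosets of subgroups isomorphic to $\mathbb Z_m^\ell$. If $W$ is also symmetric, then the subgroups themselves achieve its capacity.*

The role of Proposition 1 is now played by an entropy inequality, proved in Appendix D.

**Lemma 5.** *If $V$ has a unimodal pmf on $\mathbb Z_m$ and $k$ divides $m$, then*
$$
H(V\bmod k)\ge\frac{\log k}{\log m}\,H(V).
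$$

*Proof of Theorem 2.* Let $m=dk$ with $d>1$. Every posterior pmf of $X$ is unimodal, so Lemma 5 gives
$$
I(X;Y\mid X\bmod k)=\log d-H(X|Y)+H(X\bmod k\mid Y)\ge\frac{\log d}{\log m}\,I(X;Y).\tag{8}
$$

The rest is the usual analysis of the ensemble [7], [9], which we include for completeness. Add an independent dither, uniform over $\mathbb Z_m^n$, to the $(n,R)$ random group code. Define
$$
\imath_d(x,y)=\log\frac{W(y|x)}{\langle W(y|x+\cdot)\rangle_d},
$$
whose mean is the left side of (8). The decoder looks for the unique message whose codeword $x^n$ satisfies
$$
\sum_i\imath_d(x_i,y_i)>\ell\log d+n\epsilon\quad\text{for every divisor }d>1.
$$

For small $\epsilon>0$, the transmitted codeword passes all the tests with probability tending to one, by (8) and the law of large numbers. Now consider a message that differs from the transmitted one by an element of $\mathcal U_d$. Given $(X^n,Y^n)$, its codeword is uniform over $X^n+H_d^n$, so $\exp\sum_i\imath_d$ has mean one. It therefore passes test $d$ with probability at most $d^{-\ell}e^{-n\epsilon}$.

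By the union bound, the average probability of error tends to zero. Hence it tends to zero for some sequence of generator matrices and dithers. Once it is below $1/2$, the map $u\mapsto uG$ is injective.

If $W$ is symmetric, the uniform input achieves capacity. The dither can then be removed by applying powers of $T$ to the outputs. ∎

## VII. Discussion

Theorem 1 does not extend to all the channels of Theorem 2. The quaternary symmetric channel, for example, is unimodal, and its natural metric is the Hamming distance. A subgroup of $\mathbb Z_4^n$ of size $N$ contains at least $\sqrt N$ words in $\{0,2\}^n$. By the Plotkin bound, its relative distance at any positive rate is at most $1/2+o(1)$, whereas the Gilbert–Varshamov distance approaches $3/4$ at low rates. For PSK, the larger spacing of each subconstellation compensates for its smaller size, and Proposition 1 makes this precise.

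Below the critical rate, Theorem 1 matches the classical lower bounds. It does not determine the reliability function there. It would also be of interest to know which other signal sets matched to Abelian groups satisfy an analogue of (3). The example in [7] shows that not all of them do.

## Appendix A: Proof of Lemma 1

Take norms with respect to the uniform pmf on $\mathbb Z_m$. Let $g_y(x)=\sqrt{W(y|x)}$ and $h_y(x)=\langle g_y(\cdot)\,g_y(\cdot+x)\rangle_m$, so that $B=\int h_y\,dy$. Then
$$
e^{-E_x(\rho)}=\|B\|_{1/\rho}\overset{(a)}\le\int\|h_y\|_{1/\rho}\,dy\overset{(b)}\le\int\|g_y\|_{2/(1+\rho)}^2\,dy=e^{-E_0(\rho)},
$$
where $(a)$ follows by Minkowski's inequality and $(b)$ follows by Young's convolution inequality. ∎

## Appendix B: Proof of Lemma 3

By (7) and $\cosh\ge1$,
$$
e^{-p\sigma}Z_m(ps,\varphi)\ge\sum_{x\in\mathbb Z_m}\exp\bigl(-2p\sigma\sin^2(\pi x/m)\bigr).\tag{9}
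$$
We use two elementary facts.

(i) Let $f$ be convex on $[0,y_0]$ with $f(0)=1$, and let $g(y)=1+\sum_iy^{e_i}$ with all $e_i\in(0,1]$. Since $g$ is concave and $g(0)=1$, the inequality $f(y_0)\le g(y_0)$ implies $f\le g$ on $[0,y_0]$.

(ii) For $1/5\le y_0\le1$ and $L>0$, we have $\sum_{|x|\le L}y_0^{(x/L)^2}\ge L$, where the sum is over integers. Indeed, for $0\le z<1$,
$$
-\log(1-z)\ge z+\tfrac12z^2+\tfrac13z^3\ge\tfrac{11}6z^2\ge z^2\log5 .
$$
Each term is therefore at least $1-|x|/L$. With $N=\lfloor L\rfloor$, these lower bounds sum to $L+(L-N)(N+1-L)/L\ge L$.

**The case $d=2$.** Let $y=e^{-2\sigma}$, so that $Z_2(s,\varphi)=e^\sigma(1+y)$. By (9), it suffices to show that
$$
(1+y)^p\le\sum_{x\in\mathbb Z_m}y^{p\sin^2(\pi x/m)},\qquad p=\log_2m .
$$
For $m=4$, this is an identity. For $m\ge6$, we have $y\le1/5$. By (i), it suffices to check $y=1/5$ using only terms whose exponents are at most one.

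- For $m=6$, keep $x=0,\pm1$. Here $p<2.6$, and $1.2^{2.6}<1.61<1.70<1+2\cdot5^{-0.65}$.
- For $m=8,10$, keep $x=0,\pm1$. Here $p<3.4$ and $p\sin^2(\pi/m)<1/2$, and $1.2^{3.4}<1.86<1+2/\sqrt5$.
- For $m\ge12$, let $L=m/(\pi\sqrt p)<m/2$, and keep $|x|\le L$. The exponents are at most $(x/L)^2$, so by (ii) it suffices that $L\ge1.2^p$, or equivalently $(5/3)^p\ge\pi\sqrt p$. This holds at $p=3.58<\log_212$, where the two sides are $6.22\ldots$ and $5.94\ldots$, and hence for all larger $p$.

**The case $d\ge3$.** Since $\varphi\le\pi/m\le\alpha$, we may replace $\tan\varphi$ by $\tan\alpha$ in (7) to obtain an upper bound. Up to sign and modulo $2\pi$, the angles $\alpha+2\pi x/d$ are $\alpha,3\alpha,\ldots,(2d-1)\alpha$. Hence
$$
e^{-\sigma}Z_d(s,\varphi)\le\sum_{i=0}^{d-1}e^{-\sigma a_i},\qquad a_i=1-\frac{\cos(2i+1)\alpha}{\cos\alpha}.
$$
We have $a_0=0$ and, for $1\le i\le d-1$,
$$
a_i-a_{i-1}=2\sin(i\pi/d)\tan\alpha\ge a_1=4\sin^2\alpha .
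$$
With $y=e^{-\sigma a_1}$, it follows that $e^{-\sigma}Z_d(s,\varphi)\le1/(1-y)$. Moreover, $y\le1/4$, since $\sigma\ge s_d\cos\alpha$.

Let $P=1+\log_3k\ge p$. By (9), it suffices to show that
$$
(1-y)^{-P}\le\sum_{x\in\mathbb Z_m}y^{Pe_x},\qquad e_x=\frac{\sin^2(\pi x/m)}{2\sin^2\alpha}.
$$
Since $\alpha\le\pi/6$, we have $e_x\le2(\alpha/\sin\alpha)^2(x/k)^2\le2.2(x/k)^2$. By (i), we again check only $y=1/4$.

- For $k=2$, we have $e_{\pm1}=1/2$ and $P<5/3$, and $(4/3)^{5/3}<1.62<1+2\cdot4^{-5/6}$.
- For $k=3,4$, we have $Pe_{\pm1}\le1/2$ and $P<2.3$, and $(4/3)^{2.3}<2=1+2\cdot4^{-1/2}$.
- For $k\ge5$, let $L=k/\sqrt{2.2P}<m/2$, and keep $|x|\le L$. By (ii), it suffices that $L\ge(4/3)^P$. Since $k=3^{P-1}$, this reads $(9/4)^P\ge3\sqrt{2.2P}$. It holds at $P=2.46<1+\log_35$, where the two sides are $7.35\ldots$ and $6.97\ldots$, and hence for all larger $P$. ∎

## Appendix C: Proof of Lemma 4

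The quantity $M_m(ps,\varphi)^{1/p}$ is an $L^p$ norm under a probability measure, so it is nondecreasing in $p$. It therefore suffices to prove (3) with $p$ replaced by any $p_0\in(0,p]$.

**The cases $d=2,3$.** Here $m\ge6$. The first five moments of $\cos(\varphi+2\pi x/m)$ under uniform $x$ are then $0,\frac12,0,\frac38,0$. Since $e^z$ dominates its Taylor polynomial of degree five on the real line,
$$
M_m(t,\varphi)\ge(1+t^2/8)^2.\tag{10}
$$

For $d=2$, take $p_0=2.58<\log_26$. We have $\log M_2(s,\varphi)=\log\cosh\sigma\le\sigma^2/2$. By (10) and $s\ge\sigma$, it suffices to show that
$$
\frac{\sigma^2}2\le\frac2{p_0}\log\Bigl(1+\frac{p_0^2\sigma^2}8\Bigr).
$$
The right side is concave in $\sigma^2$, so it is enough to check $\sigma^2=0.65$. There the two sides are $0.325$ and $0.335\ldots$.

For $d=3$, take $p_0=1.63<\log_36$. Hoeffding's lemma, applied to a centered variable with values in $[-\frac12,1]$, gives $\log M_3(s,0)\le9s^2/32$. By Lemma 2, the same bound holds for every $\varphi$. It suffices to show that
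$$
\frac{9s^2}{32}\le\frac2{p_0}\log\Bigl(1+\frac{p_0^2s^2}8\Bigr).
$$
By concavity, it is enough to check $s^2=2.6$. There the two sides are $0.731\ldots$ and $0.763\ldots$.

**The case $d\ge4$.** Take $p_0=\log(2d)/\log d\le3/2$, and let $s>0$. In this appendix, $I_\nu$ denotes the modified Bessel function. The Fourier series of $e^{t\cos\theta}$ gives
$$
M_j(t,\varphi)=I_0(t)+2\sum_{i\ge1}I_{ij}(t)\cos(ij\varphi).
$$

We first bound the higher harmonics. Shifting the contour in $I_\nu(t)=\frac1{2\pi}\int_0^{2\pi}e^{t\cos\theta+\mathrm i\nu\theta}d\theta$ by $\mathrm ih$, with $h>0$, yields
$$
I_\nu(t)\le e^{-\nu h}I_0(t\cosh h)\le e^{-\nu h+t(\cosh h-1)}I_0(t).
$$
Let $h=\operatorname{arsinh}(d/s)$ and
$$
q(s)=e^{-dh+s(\cosh h-1)}=\exp\Bigl(-\int_0^d\operatorname{arsinh}(z/s)\,dz\Bigr).
$$
Since $m\ge2d$ and $p_0\le2$, we obtain $I_{id}(s)\le q^iI_0(s)$ and $I_{im}(p_0s)\le q^{2i}I_0(p_0s)$. Therefore
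$$
M_d(s,\varphi)\le I_0(s)\,\frac{1+q}{1-q},\qquad
M_m(p_0s,\varphi)\ge I_0(p_0s)\,\frac{1-3q^2}{1-q^2}.\tag{11}
$$

Let $s^*=0.161d^2$. The function $q(s)$ is increasing. Also,
$$
-\log q(s^*)=\int_0^1d\,\operatorname{arsinh}\Bigl(\frac{v}{0.161d}\Bigr)dv
$$
is increasing in $d$ by the concavity of $\operatorname{arsinh}$, and equals $2.713\ldots$ at $d=4$. Thus $q\le0.067$ for all $s\le s^*$, and consequently
$$
\log\frac{1+q}{1-q}+\log\frac{1-q^2}{1-3q^2}\le\frac{2q}{1-q^2}+\frac{2q^2}{1-3q^2}\le2.2q.\tag{12}
$$

We next bound the gain in the main term. Let $\Lambda=\log I_0$ and $D(t)=t\Lambda'(t)-\Lambda(t)$. Since $\Lambda$ is convex, $D$ is nondecreasing, and
$$
\frac{\Lambda(p_0s)}{p_0}-\Lambda(s)=\int_1^{p_0}\frac{D(vs)}{v^2}\,dv\ge\frac{\log2}{\log2d}\,D(s).\tag{13}
$$
By (11)–(13), it suffices to show that
$$
2.2\,q(s)\le\frac{\log2}{\log2d}\,D(s),\qquad0<s\le s^*.\tag{14}
$$

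Let $\xi=\Lambda'(t)=I_1(t)/I_0(t)$. Amos [14] proved that, for $t>0$,
$$
\frac t{1+\sqrt{1+t^2}}\le\xi\le\frac{2t}{1+\sqrt{1+4t^2}}.
$$
Since $\Lambda(v)\le v^2/4$, we have $D(t)=\sup_v[v\xi-\Lambda(v)]\ge\xi^2$. The upper bound on $\xi$ is equivalent to $t\ge\xi/(1-\xi^2)$, so integrating $D'=t\xi'$ also gives $D\ge-\frac12\log(1-\xi^2)$. The lower bound on $\xi$ now yields $D\ge\max\{D_1,D_2\}$, where
$$
D_1(s)=\frac{s^2}{(1+\sqrt{1+s^2})^2},\qquad D_2(s)=\frac12\log\frac{1+\sqrt{1+s^2}}2 .
$$

The ratio $D_1(s)/s^2$ is decreasing. So is $D_2(s)/s^2$, since $D_2$ is concave in $s^2$ and vanishes at zero. On the other hand,
$$
s\,\frac{q'(s)}{q(s)}=\sqrt{d^2+s^2}-s\ge2\quad\text{for }s\le\frac{d^2}4-1,
$$
and $s^*\le d^2/4-1$. Hence $q(s)/s^2$ is nondecreasing on $(0,s^*]$.

It is thus enough to verify (14) at $s=s^*$, with $D_1$ or $D_2$ in place of $D$. The left side is then less than $0.15$. The right side is bounded below as follows.

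- For $d=4$, it is at least $D_1(2.576)/3>0.156$.
- For $5\le d\le8$, it is at least $D_1(4.025)/4>0.152$.
- For $d\ge8$, we have $D_2(s^*)\ge\frac12\log(s^*/2)\ge\log d-1.26$. The function $(\log d-1.26)\log2/\log2d$ is increasing and exceeds $0.2$ at $d=8$.

This establishes (14). ∎

## Appendix D: Proof of Lemma 5

We need the following refinement of the inequality between the arithmetic and geometric means. We recall it from the literature on such refinements, where it is associated with J. Chen and Z. Wang, and we claim no novelty for it. A proof is included for completeness.

**Lemma 6.** *Let $k\ge2$ and $r\ge k/(k-1)$. If $c_1,\ldots,c_k>0$ have geometric mean $g$, then*
$$
\Phi(c):=\Bigl(\sum_ic_i\Bigr)^r-\sum_ic_i^r-(k^r-k)g^r\ge0 .
$$

*Proof.* We show that $\partial\Phi/\partial c_j\ge0$ whenever $c_j$ is a largest coordinate. It follows that $v\mapsto\Phi(\min\{c_1,v\},\ldots,\min\{c_k,v\})$ is nondecreasing for $v\ge\min_ic_i$. This function starts at zero and ends at $\Phi(c)$, which proves the lemma.

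By homogeneity, let $c_j=1$. Let $t\in(0,1]$ be the arithmetic mean of the other coordinates, and put $a=r-1$ and $\beta=r(k-1)/k\ge1$. Then $g^r\le t^\beta$, and
$$
\frac1r\frac{\partial\Phi}{\partial c_j}\ge(1+(k-1)t)^a-1-(k^a-1)t^\beta .
$$
If $a\le1$, concavity in $t$ gives $(1+(k-1)t)^a-1\ge(k^a-1)t\ge(k^a-1)t^\beta$.

If $a>1$, the weighted mean inequality gives $1+zt\ge(1+z)t^{(k-1)/k}$ for $0\le z\le k-1$. Hence
$$
(1+(k-1)t)^a-1=at\int_0^{k-1}(1+zt)^{a-1}dz\ge(k^a-1)\,t^{1+(a-1)(k-1)/k}.
$$
The last exponent equals $\beta+1-2(k-1)/k\le\beta$, so the derivative is again nonnegative. ∎

We return to Lemma 5. The cases $k=1$ and $k=m$ are trivial, so let $m=dk$ with $d,k\ge2$. Put $r=\log m/\log k$. Since $k\le2^{k-1}$, we have $r\ge k/(k-1)$. By mixing with the uniform pmf and passing to the limit, we may assume that all probabilities are positive.

By unimodality, the elements of $\mathbb Z_m$ can be listed in order of nonincreasing probability so that every initial segment is an arc. An arc of length $jk$ contains exactly $j$ elements of each residue class modulo $k$. Each of the $d$ successive blocks of $k$ elements in the list therefore meets every class once.

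Arrange the probabilities in a $d\times k$ array whose rows are the blocks and whose columns are the classes. Every entry of a row is at least every entry of the next row. Consequently, there is a number $\tau$ such that, in every column,
$$
\text{sum of the bottom }d-1\text{ entries}\;\le\;\tau\;\le\;\text{sum of the top }d-1\text{ entries}.\tag{15}
$$

Let $c_1,\ldots,c_k$ be the column sums, which form the pmf of $V\bmod k$, and let $g$ be their geometric mean. In column $i$, mark the top cell if $c_i\ge g$, and the bottom cell otherwise. Let $\tau_i$ be the total probability of the unmarked cells in that column. By (15),
$$
\sum_i\tau_i\log\frac{c_i}g\le\tau\sum_i\log\frac{c_i}g=0.\tag{16}
$$

Define $Q$ to equal $c_i^r$ on the marked cell of column $i$, and $g^r$ on all unmarked cells. Since $k^r=m$, Lemma 6 shows that $Q$ has total mass at most one. Therefore
$$
\begin{aligned}
H(V)&\overset{(a)}\le-\mathsf E[\log Q(V)]\\
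&=-r\log g-r\sum_i(c_i-\tau_i)\log\frac{c_i}g\\
&\overset{(b)}\le rH(V\bmod k),
\end{aligned}
$$
where $(a)$ follows by Gibbs' inequality and $(b)$ follows by (16). ∎
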